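\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, tikz, hyperref}

\title[Vertex barycenter, one coordinate at a time]{Vertex barycenter of generalized associahedra,\\ one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfv}{\mathsf{v}}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\Asso}{\mathsf{Asso}}
\newcommand{\dotprod}[2]{\langle #1 | #2 \rangle}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\defn}[1]{\emph{#1}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of V.~Pilaud and C.~Stump that a fairly balanced generalized associahedron has the same vertex barycenter as its permutahedron. The proof shows that each simple root coordinate of the vertices is in fact distributed symmetrically about zero.
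\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

To each Coxeter element~$c$ of a finite Coxeter group, C.~Hohlweg, C.~Lange, and H.~Thomas~\cite{HLT} attach a polytope, the $c$-associahedron, by discarding some of the inequalities of a permutahedron.
Its normal fan is the Cambrian fan of N.~Reading and D.~Speyer~\cite{Rea, RS}, and for Weyl groups it has the combinatorics of the generalized associahedron of F.~Chapoton, S.~Fomin, and A.~Zelevinsky~\cite{FZ, CFZ}.
Most symmetries of the permutahedron are lost in this construction, but V.~Pilaud and C.~Stump proved that the vertex barycenter does not move.
We give a short proof of their result.

\begin{theorem}[{\cite[Theorem~1.1]{PSb}}]
\label{thm:main}
For every finite Coxeter system~$(W,S)$, every Coxeter element~$c$, and every fairly balanced basepoint~$u$, the polytopes $\Asso^u_c(W)$ and $\Perm^u(W)$ have the same vertex barycenter, namely the origin.
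\end{theorem}

The question goes back to an observation of F.~Chapoton on J.-L.~Loday's associahedron~\cite{Lod}, and to conjectures in~\cite{HL, HLT}.
Balanced associahedra of types~$A$ and~$B$ were treated by C.~Hohlweg, J.~Lortie, and A.~Raymond~\cite{HLR}, and C.~Lange and V.~Pilaud~\cite{LP} later gave a direct proof in type~$A$.
The only proof we know in all types is that of~\cite{PSb}; the extension to cyclic seeds by C.~Hohlweg, V.~Pilaud, and S.~Stella~\cite{HPS} relies on it.
That proof identifies the associahedron with a translate of the brick polytope of a subword complex~\cite{PSa}, follows the brick vectors through four operations on words, controls the translation with greedy facets, and finally adapts each step from balanced to fairly balanced basepoints.

Our proof needs none of these objects and treats all basepoints at once.
Beyond textbook facts, it uses only that the normal fan is the Cambrian fan, and the recursion which defines this fan.
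It also gives a stronger statement, which we have not found in the literature.

\begin{theorem}
\label{thm:symmetric}
Let $\omega_s$ be a fundamental weight and $u$ any basepoint.
The multiset of the numbers $\dotprod{\omega_s}{v}$, for $v$ a vertex of~$\Asso^u_c(W)$, does not depend on~$c$.
If $u$ is fairly balanced, this multiset is symmetric about zero.
\end{theorem}

Several ingredients have earlier sources.
The idea of rotating and inverting~$c$ is taken from~\cite[Section~3.2]{PSb}, where the conclusion of our Lemma~\ref{lem:rotate} is derived from brick vectors.
We obtain it instead from the geometry of the bijection between $c$-sortable and $tct$-sortable elements of~\cite[Section~3]{Rea}, which is also studied in~\cite{RS}.
Lemma~\ref{lem:invert} is a variant of an isometry in~\cite{BHLT}, and reversing the edges of a tree one by one is the classical argument of~\cite{BGP}.
Our point is that these reversals never need to rotate a prescribed letter~$s$, so that one passes from~$c$ to~$c^{-1}$ without changing the $s$-coordinate of any vertex.
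We do not revisit the separate statement on orbits in~\cite[Section~3.4]{PSb}.

\section{Generalized associahedra}

\subsection{Finite Coxeter groups}

Throughout, $(W,S)$ is a finite Coxeter system, not necessarily irreducible or crystallographic, represented as a reflection group in a euclidean space~$V$ of dimension~$n = |S|$; see~\cite{Hum}.
The \defn{simple roots}~$\alpha_s$ and the \defn{fundamental weights}~$\omega_s$ are two bases of~$V$, with $\dotprod{\omega_s}{\alpha_s} > 0$ and $\dotprod{\omega_s}{\alpha_t} = 0$ for~$s \neq t$.
For~$t \in S$, set
\[
H_t := \alpha_t^\perp, \qquad H_t^\pm := \{x \in V \mid \pm\dotprod{\alpha_t}{x} \ge 0\}.
\]
The \defn{chambers} are the images $w(\cC)$ of the \defn{fundamental chamber} $\cC := \bigcap_{t \in S} H_t^+$.
We write $\le$ for the right weak order, so that $t \le w$ if and only if $w(\cC) \subset H_t^-$.
The \defn{longest element}~$w_\circ$ is an involution with $w_\circ(\cC) = -\cC$.

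The subgroup~$W_{\langle t \rangle}$ generated by $S \ssm \{t\}$ fixes~$\omega_t$.
For $w \in W$, we denote by~$w_{\langle t \rangle}$ the element of~$W_{\langle t \rangle}$ whose chamber is not separated from~$w(\cC)$ by any reflecting hyperplane of~$W_{\langle t \rangle}$.

The \defn{Coxeter graph} has vertex set~$S$ and an edge between any two generators which do not commute.
As $W$ is finite, this graph is a forest.
A \defn{Coxeter element}~$c$ is the product of the elements of~$S$ in some order, and $t$ is \defn{initial} in~$c$ if the order can be chosen to begin with~$t$.
Moving this letter to the end gives the Coxeter element~$tct$; we call this \defn{rotating}~$t$.

\subsection{Permutahedra}

A \defn{basepoint} is an interior point~$u$ of~$\cC$.
It is \defn{fairly balanced} if $w_\circ(u) = -u$.
The \defn{permutahedron} $\Perm^u(W)$ is the polytope with vertices~$w(u)$ for~$w \in W$.
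Its vertex barycenter is fixed by~$W$, and is therefore the origin.
Its support function
\[
h(g) := \max_{w \in W} \dotprod{g}{w(u)}
\]
is $W$-invariant, and the facet with outer normal~$g$ has inequality $\dotprod{g}{x} \le h(g)$.

\subsection{Associahedra}

Write a word for~$c$ infinitely many times in a row, and select the leftmost subword which is a reduced expression of~$w \in W$.
If the sets of letters selected in the successive copies of~$c$ weakly decrease, then $w$ is \defn{$c$-sortable}.
For instance, every $t \in S$ is $c$-sortable.
A \defn{$c$-singleton} is a $c$-sortable element~$w$ such that $ww_\circ$ is $c^{-1}$-sortable.

The \defn{$c$-associahedron} $\Asso^u_c(W)$ is defined by the inequalities of those facets of~$\Perm^u(W)$ which contain~$w(u)$ for at least one $c$-singleton~$w$.

\subsection{Cambrian fans}

We quote two results. The recursion in the first one is N.~Reading's definition of the map~$\pi^c$.

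\begin{theorem}[{\cite[Equation~(3.1) and Proposition~3.2]{Rea}}]
\label{thm:recursion}
Among the $c$-sortable elements weakly below $w \in W$, there is a largest one~$\pi^c(w)$.
If $t$ is initial in~$c$, then
\[
\pi^c(w) =
\begin{cases}
t \cdot \pi^{tct}(tw) & \text{if } t \le w, \\
\pi^{tc}(w_{\langle t \rangle}) & \text{otherwise,}
\end{cases}
\]
where $tc$ is viewed as a Coxeter element of~$W_{\langle t \rangle}$.
\end{theorem}

The maximal cones of the \defn{$c$-Cambrian fan}~$\cF_c$ are obtained by merging the chambers~$w(\cC)$ which have the same value of~$\pi^c(w)$.

\begin{theorem}[{\cite[Section~3]{HLT}}]
\label{thm:normalFan}
For every basepoint~$u$, the polyhedron $\Asso^u_c(W)$ is a polytope with outer normal fan~$\cF_c$.
\end{theorem}

Let $\sfv(C)$ be the vertex whose normal cone is the maximal cone~$C$ of~$\cF_c$.
The rays of~$C$ are the outer normals of the facets through~$\sfv(C)$, and the inequalities of these facets are inherited from the permutahedron. Hence
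\begin{equation}
\label{eq:vertex}
\dotprod{g}{\sfv(C)} = h(g) \qquad \text{for every vector $g$ on a ray of $C$.}
\end{equation}
These equations determine~$\sfv(C)$, and they involve~$C$ and~$u$ but not~$c$.

\section{The proof}

For $s \in S$, let $\sfM^u_s(c)$ be the multiset of the numbers $\dotprod{\omega_s}{v}$, for $v$ a vertex of~$\Asso^u_c(W)$.
We make two comparisons:
\begin{enumerate}[(i)]
\item inverting~$c$ negates this multiset, when $u$ is fairly balanced;
\item rotating a letter other than~$s$ preserves it, and such rotations suffice to connect~$c$ to~$c^{-1}$.
\end{enumerate}

\subsection{Two operations}

Inversion is handled by the definitions alone.

\begin{lemma}[Invert]
\label{lem:invert}
If $u$ is fairly balanced, then $\Asso^u_{c^{-1}}(W) = -\Asso^u_c(W)$.
In particular, $\cF_{c^{-1}} = -\cF_c$.
\end{lemma}

\begin{proof}
We have $-w(u) = ww_\circ(u)$, and $w$ is a $c$-singleton if and only if $ww_\circ$ is a $c^{-1}$-singleton.
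So $x \mapsto -x$ is a symmetry of~$\Perm^u(W)$ which exchanges the facets kept for~$c$ with those kept for~$c^{-1}$.
For the second claim, take normal fans, with $u = u' - w_\circ(u')$ for any basepoint~$u'$.
\end{proof}

For rotation, we first read Theorem~\ref{thm:recursion} geometrically.

\begin{lemma}[Cut]
\label{lem:cut}
For any $t \in S$, each maximal cone of~$\cF_c$ lies in~$H_t^-$ or in~$H_t^+$.
If $t$ is initial in~$c$, then moreover:
\begin{enumerate}[(a)]
\item the reflection~$t$ maps the maximal cones of~$\cF_c$ in~$H_t^-$ bijectively to the maximal cones of~$\cF_{tct}$ in~$H_t^+$;
\item each maximal cone~$C$ of~$\cF_c$ in~$H_t^+$ equals $(C \cap H_t) + \R_{\ge 0}\,\omega_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $t$ is $c$-sortable, $t \le w$ if and only if $t \le \pi^c(w)$, which is the first claim.
By the first case of the recursion, two chambers in~$H_t^-$ are merged in~$\cF_c$ if and only if their images under~$t$ are merged in~$\cF_{tct}$. This gives~(a).
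By the second case, a maximal cone in~$H_t^+$ is a union of sets $R \cap H_t^+$, where $R$ is a closed region cut out by the reflecting hyperplanes of~$W_{\langle t \rangle}$.
These hyperplanes contain~$\omega_t$, so $R \cap H_t^+ = (R \cap H_t) + \R_{\ge 0}\,\omega_t$. This gives~(b).
\end{proof}

\begin{lemma}[Rotate]
\label{lem:rotate}
Let $t$ be initial in~$c$ and let $u$ be any basepoint.
There is a bijection from the vertices of $\Asso^u_c(W)$ to those of $\Asso^u_{tct}(W)$ which moves each vertex by a multiple of~$\alpha_t$.
Consequently, $\sfM^u_s(c) = \sfM^u_s(tct)$ for all $s \neq t$.
\end{lemma}

\begin{proof}
We match the maximal cones of~$\cF_c$ with those of~$\cF_{tct}$; see Figure~\ref{fig:rotate}.
A maximal cone~$C$ of~$\cF_c$ in~$H_t^-$ is matched with~$t(C)$, as in Lemma~\ref{lem:cut}\,(a).
Since $h$ is $W$-invariant, \eqref{eq:vertex} gives $\sfv(t(C)) = t(\sfv(C)) \in \sfv(C) + \R\alpha_t$.

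Call \defn{wall} an $(n-1)$-dimensional cone of one of the two fans which lies in~$H_t$.
In its fan, a wall bounds exactly one maximal cone on each side of~$H_t$.
As $t$ fixes~$H_t$ pointwise, Lemma~\ref{lem:cut}\,(a) shows that the two fans have the same walls.
By Lemma~\ref{lem:cut}\,(b), the unmatched maximal cones of~$\cF_c$ are the cones $D + \R_{\ge 0}\,\omega_t$, one for each wall~$D$.
Since $t$ is also initial in~$(tct)^{-1}$ and $\cF_{tct} = -\cF_{(tct)^{-1}}$, the same statement shows that the unmatched maximal cones of~$\cF_{tct}$ are the cones $D - \R_{\ge 0}\,\omega_t$.
Match the two cones with the same wall~$D$.
By~\eqref{eq:vertex}, the difference of their vertices is orthogonal to the rays of~$D$. These rays span~$H_t$, so the difference lies in~$\R\alpha_t$.

The last claim holds because $\dotprod{\omega_s}{\alpha_t} = 0$ for $s \neq t$.
\end{proof}

\begin{figure}[ht]
\centering
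\begin{tikzpicture}[scale=1.1, blk/.style={circle, fill, inner sep=1.6pt}, wht/.style={circle, draw, fill=white, inner sep=1.6pt}]
\begin{scope}
  \draw[gray] (-1.5,0) -- (1.5,0) node[right] {$H_t$};
  \draw[dotted] (30:1) -- (90:1) -- (150:1) -- (210:1) -- (270:1) -- (330:1) -- cycle;
  \draw[thick] (30:1) -- (330:1) -- (270:1) -- (210:1) -- (-.866,1.5) -- cycle;
  \node[blk, label=left:$1$] at (210:1) {};
  \node[blk, label=below:$2$] at (270:1) {};
  \node[blk, label=right:$3$] at (330:1) {};
  \node[wht, label=right:$4$] at (30:1) {};
  \node[wht, label=left:$5$] at (-.866,1.5) {};
\end{scope}
\draw[->] (-2.2,0) -- (-2.2,1) node[above] {$\alpha_t$};
\begin{scope}[xshift=4.6cm]
  \draw[gray] (-1.5,0) -- (1.5,0) node[right] {$H_t$};
  \draw[dotted] (30:1) -- (90:1) -- (150:1) -- (210:1) -- (270:1) -- (330:1) -- cycle;
  \draw[thick] (30:1) -- (90:1) -- (150:1) -- (210:1) -- (.866,-1.5) -- cycle;
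  \node[blk, label=left:$1$] at (150:1) {};
  \node[blk, label=above:$2$] at (90:1) {};
  \node[blk, label=right:$3$] at (30:1) {};
  \node[wht, label=right:$4$] at (.866,-1.5) {};
  \node[wht, label=left:$5$] at (210:1) {};
\end{scope}
\end{tikzpicture}
\caption{Lemma~\ref{lem:rotate} in type~$A_2$, for $c = ts$ (left) and $tct = st$ (right). Black vertices are matched by the reflection~$t$, and white vertices through a common wall.}
\label{fig:rotate}
\end{figure}

\subsection{Barycenter of fairly balanced associahedra}

It remains to connect any two Coxeter elements without rotating~$s$.

\begin{proposition}
\label{prop:independent}
For every basepoint~$u$ and every $s \in S$, the multiset $\sfM^u_s(c)$ does not depend on~$c$.
\end{proposition}

\begin{proof}
Any two orderings of~$S$ are related by swaps of adjacent letters, and swapping commuting letters does not change the product.
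It thus suffices to compare
\[
c = \cdots ab \cdots \qquad \text{and} \qquad c' = \cdots ba \cdots,
\]
where $ab$ is an edge of the Coxeter graph and the other letters are unchanged.
Deleting this edge from the forest puts $a$ and~$b$ in different components.
One of these two components, call it~$J$, does not contain~$s$, and by symmetry we may assume that~$a \in J$.
Let $c_J$ and~$c_K$ be the subwords formed by the letters in~$J$ and in $K := S \ssm J$; they are the same for~$c$ and~$c'$.
The only pair in $J \times K$ which does not commute is~$(a,b)$, so
\[
c = c_J \, c_K \qquad \text{and} \qquad c' = c_K \, c_J.
\]
Hence $c'$ is obtained from~$c$ by rotating the letters of~$c_J$ in turn.
None of them is~$s$, so $\sfM^u_s(c) = \sfM^u_s(c')$ by Lemma~\ref{lem:rotate}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:symmetric} and~\ref{thm:main}]
The first part of Theorem~\ref{thm:symmetric} is Proposition~\ref{prop:independent}.
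If $u$ is fairly balanced, this proposition and Lemma~\ref{lem:invert} give
\[
\sfM^u_s(c) = \sfM^u_s(c^{-1}) = -\sfM^u_s(c),
\]
which is the second part.
In particular, the sum of the vertices of $\Asso^u_c(W)$ is orthogonal to every~$\omega_s$, and is therefore zero.
\end{proof}

\begin{example}[Loday's associahedron]
In type~$A_3$, the space~$V$ is the hyperplane $x_1 + x_2 + x_3 + x_4 = 0$ of~$\R^4$, and $\dotprod{\omega_p}{x} = x_{p+1} + \dots + x_4$.
Written as words, the $14$ vertices of Loday's associahedron~\cite{Lod} are
\begin{gather*}
1234, \quad 2134, \quad 3124, \quad 3214, \quad 1414, \quad 1261, \quad 2161, \\
1612, \quad 1621, \quad 4123, \quad 4213, \quad 4141, \quad 4312, \quad 4321.
\end{gather*}
Subtract~$5/2$ from each entry to bring them into~$V$.
Then $\omega_1$ and~$\omega_3$ take the values $-3/2, -1/2, 1/2, 3/2$ with multiplicities $5, 2, 2, 5$, and $\omega_2$ takes the values $-2, -1, 0, 1, 2$ with multiplicities $4, 1, 4, 1, 4$.
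The symmetry does not extend to all directions: $x_2$ takes the value~$7/2$ but not~$-7/2$.
\end{example}

\end{document}
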